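\documentclass[aps,prl,twocolumn,reprint,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prb}{\mathbb P}
\newcommand{\CX}{\mathrm{CNOT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}
\title{Parallel routes attain the readout limit on long-range entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noisy readout caps the distance over which a shallow adaptive circuit can create entanglement. Cao and Lin found the cap $\exp[\Theta(D^3)]$ at depth $D$ when a single route through the square lattice connects the endpoints. We determine the optimal reach for every number $r$ of parallel routes and every strip width $w$. It is $\exp[\Theta(D^2\min\{w,rD\})]$, both for entanglement in one postselected record and for a nondestructive parity measurement that keeps every run. In particular, width $O(\ln L)$ suffices for the parity measurement over distance $L$ in constant depth, which answers their open question. The construction rests on a quantum memory of $n$ noisy qubits on a line with lifetime $\exp[\Theta(n)]$, where concatenation gives a stretched exponential. This memory also yields a constant-depth Bell pair on a grid of width $O(\ln L)$ when every gate is noisy. That width is optimal and improves on the polylogarithmic width of Harley and K\"onig.
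\end{abstract}
\maketitle

A chain of simultaneous Bell measurements entangles two qubits at any separation, provided that the outcomes are known~\cite{Zukowski1993,Baumer2024}. If each reported outcome is wrong with a fixed probability, part of the circuit depth must be spent on learning them. Cao and Lin recently quantified this cost~\cite{CaoLin}. When one route through a square lattice joins the two qubits, a depth-$D$ circuit gathers only $O(D^3)$ reports about any given edge of the route. The largest entangling distance is then $\exp[\Theta(D^3)]$, and it is attained by copying each outcome onto nearby qubits.

With $r$ routes, a cut through the device can have $r$ times as many reports nearby, so this count would allow the logarithm of the reach to grow $r$-fold. Copying does not deliver that gain, because a qubit sent along one route is observed only near that route. The qubit must be spread over the routes by a code, whose checks are measured through the same noisy readout. Cao and Lin matched their count on strips of width $O(D)$, where one route is enough. They also proved that constant depth requires width $\Omega(\ln L)$ at distance $L$, and asked whether this width suffices. The best planar construction, by Harley and K\"onig, needs polylogarithmic width~\cite{Harley2026}.

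We show that the count is attained for every number of routes and every width. The difficulty is one dimensional. A shallow circuit on a strip can be read as a deep circuit on a line, with the length of the strip in the role of time~\cite{Perseguers2008,Harley2026}. We must therefore keep a qubit for a time $e^{\Omega(n)}$ on a line of $n$ noisy qubits. Each level of concatenation roughly halves the guaranteed relative distance or does worse, and the number of levels grows with $n$. We avoid this loss by leaving a constant fraction of the line as densely packed storage. Concatenation protects only the small processors that measure its checks, and the decoder never enlarges an error by more than a constant factor overall.

Earlier work established thresholds on a line by concatenation, with lifetime $\exp(n^\alpha)$ for some $\alpha<1$~\cite{AharonovBenOr,Gottesman2000,Harley2026}. Gidney and Bergamaschi obtained constant rate on a line, though not exponential lifetime~\cite{Gidney2025}. Exponential lifetime with noisy recovery is known for quantum Tanner codes, whose checks are not geometrically local~\cite{Bharti2026b}. Our construction borrows several ideas. Hierarchical simulation goes back to G\'acs~\cite{Gacs1986}, and we analyze it by the level reduction of Ref.~\cite{AGP2006}. Nested checks appear in generalized concatenation~\cite{Grassl2009}. Dense storage served by a shared workspace appears in yoked surface codes~\cite{Yoked}, and an outer code run on protected local qubits appears in hierarchical memories~\cite{Pattison2023}. Our polynomial bookkeeping of faults is close to the weight enumerators of Ref.~\cite{He2025}.

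\smallskip
\paragraph*{Setting.}
We keep the model of Ref.~\cite{CaoLin}. Each site of an interaction graph holds at most $b$ qubits, and the ancillas start unentangled across sites. Gates are ideal and act within a site or along an edge. Readout is nondemolition, and each report is flipped independently with probability $0<p<1/2$. The depth $D$ counts gate layers and readout rounds, while classical control is free. The list of all reports is the record. The parity task is the nondestructive measurement of $Z_AZ_B$ on two target qubits at the endpoints $A$ and $B$. Its error is half the diamond distance from the ideal instrument.

A \emph{layout of width $w$} is a connected subgraph of the lattice strip $\mathbb Z\times\{0,\ldots,w-1\}$, where $w=\infty$ means the whole plane. Its length $L$ is the graph distance from $A$ to $B$. It has \emph{$r$ lanes} if its sites can be given integer labels $g$, with $g(A)=0$ and $g(B)=L$, such that $g$ changes by at most one along an edge and at most $r$ edges join labels $j$ and $j+1$ for each $0\le j<L$. The layouts with one lane are exactly the single-route layouts, and a full rectangle of $w$ rows has $w$ lanes.

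We optimize over all such layouts and all protocols of depth at most $D$. The entangling reach $L_{\rm ent}$ is the largest length at which some record of positive probability leaves the endpoints entangled, starting from a product state. The reliable reach $L_\eps$ is the largest length at which the parity task has error at most $\eps$ with every run kept. The readout enters through $\lambda_p=\ln[(1-p)/p]$ and $\kappa_p=-\ln[2\sqrt{p(1-p)}]$.

\smallskip
\paragraph*{Main result.}
One law covers all widths and lane numbers.

\begin{theorem}[Reach with parallel routes]
\label{thm:reach}
Fix $b\ge2$, $0<p<1/2$, and $0<\eps<1/2$. There is a depth $D_0$ such that, for all $D\ge D_0$, $r\ge1$, and $1\le w\le\infty$,
\begin{equation}
\begin{aligned}
\ln L_{\rm ent}&=\Theta\big(\lambda_pD^2\min\{w,rD\}\big),\\
\ln L_\eps&=\Theta\big(\kappa_pD^2\min\{w,rD\}\big).
\end{aligned}
\label{eq:reach}
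\end{equation}
The implied constants depend only on $b$.
\end{theorem}

The case $r=1$, $w=\infty$ is the main theorem of Ref.~\cite{CaoLin}. The upper bounds for other $r$ and $w$ follow from the cut criteria of that work. What is new is that they can be attained, with $D_0$ independent of $r$ and $w$. Setting $r=w$ settles the question about strips.

\begin{corollary}[Rectangles of any width]
\label{cor:strip}
On the full rectangle with $L+1$ columns and $w$ rows, with the endpoints at the two ends of the bottom row, the optimal depth of the parity task is
\begin{equation}
\Theta_{p,\eps,b}\big(1+\sqrt{(\ln L)/w}\,\big).
\end{equation}
In particular, $w=O(\ln L)$ allows constant depth.
\end{corollary}

This law was known for $w=O[(\ln L)^{1/3}]$~\cite{CaoLin}. To go beyond that range we need a memory that tolerates circuit noise. A \emph{location} of a circuit is one operation in one layer, idling included. Noise is \emph{local stochastic of strength $\eta$} if any given set of $j$ locations is faulty with probability at most $\eta^j$. A faulty location suffers arbitrary Pauli errors before and after it, and so may also return a wrong outcome.

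\begin{theorem}[Exponential lifetime on a line]
\label{thm:line}
There are constants $\eta_*,c,C>0$ with the following property. For all $n,T\ge1$ there is a nonadaptive depth-$T$ circuit on a line of $n$ qubits, made of nearest-neighbor Clifford gates and measure-and-reset operations, together with a Pauli correction computed from its outcomes. Under local stochastic noise of strength $\eta\le\eta_*$, the corrected circuit preserves the state of the first qubit exactly, except on a set of fault patterns of probability at most
\begin{equation}
C\eta+T\eta^{cn}.
\label{eq:line}
\end{equation}
The other qubits start in $\ket0$.
\end{theorem}

The term $C\eta$ is the price of an unencoded input and output. The second term is optimal up to $c$, since independent noise can depolarize all $n$ qubits in one layer with probability $(\eta/2)^n$ (compare Ref.~\cite{Bharti2026a}). The End Matter proves Theorem~\ref{thm:line}, and the Supplemental Material (SM) proves two standard lemmas and derives the other statements.

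\smallskip
\paragraph*{Proof sketch.}
The aim is that $j$ damaged qubits should always cost a probability $\eta^{\Omega(j)}$, whatever the scale at which the damage arises. Four steps achieve this.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=1pt,topsep=2pt]
\item \emph{Nested storage codes.} One quarter of the line stores data qubits, grouped into blocks of size $2^k$ at level $k$. A block inherits the checks of its two halves and adds $O(k^6)$ more, which give it distance above $k^5$. All levels together consume at most half of the data qubits.
\item \emph{Processors at every scale.} The rest of the line runs all levels of a concatenated code at once. Level $k$ offers sparse registers of $2^k$ qubits that fail with probability $\eta^{\Omega(4^k)}$. Each block is periodically lifted into such a register, checked, and put back. A failure there can ruin the block, but it is rarer than $2^k$ physical faults would be.
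\item \emph{A decoder that barely amplifies.} At level $k$ we correct only up to $k^3$ errors, far fewer than the distance permits. A wrong correction then enlarges the error by a factor of at most $(1-k^{-2})^{-1}$. The product of these factors is at most two. As a result, the weight of the remaining error has an exponential tail with a rate independent of the level.
\item \emph{Two codes of linear distance.} At the top level $K$, each block encodes one qubit with distance $\Omega(2^K)$ and fails with probability $\eta^{\Omega(2^K)}$. An outer code on $\Omega(n/2^K)$ blocks tolerates the failure of a constant fraction of them. Relative distance is given up only in these last two codes, and the failure probability is $\eta^{\Omega(n)}$.
\end{enumerate}

\smallskip
\paragraph*{Matching construction.}
Let $\ell\propto D$, and place $n$ lanes at vertical spacing $H=\min\{w,\ell\}$, with $n$ as large as $r$ and $w$ allow. Cut each lane into $T$ segments of about $2\ell$ sites. Segment $\tau$ of lane $i$ performs step $\tau$ of qubit $i$ in the circuit of Theorem~\ref{thm:line}, by gate teleportation~\cite{GottesmanChuang}. All segments are prepared together and joined by one round of Bell measurements. As in Ref.~\cite{CaoLin}, each outcome is first copied onto $\ell H$ sites, and each copy is read $\ell$ times.

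A wrongly decoded outcome is a Pauli fault of the simulated circuit. Majority voting makes these faults independent with strength $\eta=\exp[-\Omega(\kappa_pH\ell^2)]$, which is below threshold at a constant depth for every $p<1/2$. Equation~\eqref{eq:line} then permits
\begin{equation}
\ln T=\Omega(n\ln\eta^{-1})=\Omega(\kappa_p\,nH\ell^2).
\end{equation}
Since $nH$ is of order $\min\{w,rD\}$, this is the reliable reach. Accepting only unanimous reports replaces $\kappa_p$ by $\lambda_p$. A concatenated memory in the same tiling would give $n^\alpha$ in place of $n$.

\smallskip
\paragraph*{Noisy gates.}
Ideal gates are needed only to gather many reports of one outcome. With $\ell=H=1$ nothing is copied, and every operation may be faulty.

\begin{corollary}[One-shot Bell pairs at optimal width]
\label{cor:noisy}
On a grid of $L+1$ columns and $w$ rows with one qubit per site, a constant-depth nearest-neighbor Clifford circuit, one round of measurements, and a Pauli correction produce a Bell pair between the ends of the bottom row. Under local stochastic noise of strength $\eta\le\eta_*'$ on all operations, its infidelity is at most $C'\eta+L\eta^{c'w}$, for absolute constants $\eta_*',c',C'>0$.
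\end{corollary}

Width $O(\ln L)$ therefore gives infidelity $O(\eta)$. This meets the lower bound of Choe and K\"onig~\cite{Choe2024} and uses fewer qubits than the three-dimensional cluster state (Table~\ref{tab:width}).

\begin{table}[t]
\caption{\textbf{Qubits per unit length for a constant-depth Bell pair at distance $L$.} The fidelity and the noise strength are fixed.}
\label{tab:width}
\centering
\begin{tabular}{@{}llc@{}}
\toprule
Result & Geometry & Qubits\\
\midrule
Lower bounds~\cite{Choe2024,CaoLin} & any & $\Omega(\ln L)$\\
Cluster state~\cite{Raussendorf2005,Choe2024} & 3D & $O(\ln^2L)$\\
Concatenation~\cite{Harley2026} & 2D & $\mathrm{poly}(\ln L)$\\
Corollary~\ref{cor:noisy} & 2D & $O(\ln L)$\\
\bottomrule
\end{tabular}
\end{table}

\smallskip
\paragraph*{Discussion and outlook.}
Cao and Lin proved that $N$ qubits on any interaction graph must satisfy $ND^2=\Omega_p(L\ln L)$ to entangle over distance $L$~\cite{CaoLin}. By Corollary~\ref{cor:strip}, planar rectangles attain this bound at every depth from $D_0$ to $\sqrt{\ln L}$. In that range, higher dimensions or richer connectivity can save only a constant factor in qubits.

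These statements are asymptotic. The threshold $\eta_*$ and the constant $c$ in our proof are extremely small, and we do not propose the circuit for present devices. Classical processing is assumed noiseless. Exhaustive decoding takes time $T2^{O(n)}$, which is polynomial in $L$ at logarithmic width. Theorem~\ref{thm:reach} concerns the best layout with given $w$ and $r$, and does not give the reach of each individual layout. We leave open whether a translation-invariant circuit can work at logarithmic width, and whether the same width can carry $\Omega(\ln L)$ Bell pairs at once.

\newpage
\onecolumngrid
\section*{End Matter}

\paragraph*{Conventions and two standard tools.}
We prove Theorem~\ref{thm:line} in the order of the sketch. Every correction below is a Pauli operator computed from earlier outcomes. The circuit is Clifford, so corrections can be tracked classically and applied once at the end~\cite{Knill2005}. In the analysis we treat them as instantaneous and noiseless. Pauli operators are written additively, without phases. All constants are absolute. We take $\eta_*$ small enough and the top level $K$ at least a large constant $K_0$.

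The first tool is the Gilbert--Varshamov argument~\cite{CalderbankShor} and the second is Shor's error correction~\cite{Shor1996}. Section~\ref{sm:tools} proves both in the forms stated here.

\begin{lemma}[Adding checks]
\label{lem:gv}
Let $S$ be a CSS stabilizer group on $\nu$ qubits with more than $2m$ logical qubits. If $\sum_{i=1}^d\binom\nu i<2^{m-1}$, then $2m$ further generators extend $S$ to a CSS code of distance greater than $d$.
\end{lemma}

Put $\delta=1/100$. Its binary entropy is below $1/8$, so for large $\nu$ the condition holds with $m=\lceil\nu/8\rceil$ and $d=\lfloor\delta\nu\rfloor$. Adding logical $Z$ operators to the stabilizer cannot lower the distance. Hence every large $\nu$ admits a CSS code with one logical qubit and distance above $\delta\nu$.

\begin{lemma}[Correction routine]
\label{lem:shor}
For a CSS code of length $\nu$ and distance $d$, and any $s\le\nu$, there is a fixed sequence of $\mathrm{poly}(\nu)$ preparations, CNOTs, and measurements, using $\nu+1$ ancillas and Pauli corrections, with the following properties. It maps an encoded state with a Pauli error $E$ to the same state with a Pauli error. If there are $f\le s$ faults, each on at most two qubits, the outgoing error is $\Lambda+E'$. Here $\Lambda$ is a logical Pauli, and $E'$ lies on at most $2f$ positions that depend only on where the faults are. The $X$ part of $\Lambda$ is trivial if the $X$ part of $E$ has weight below $d/2-2f$, and likewise for $Z$. The input $\ket0^{\otimes\nu}$ may be treated as the encoded $\ket0$ with a $Z$ error, and $\ket+^{\otimes\nu}$ as the encoded $\ket+$ with an $X$ error.
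\end{lemma}

\smallskip
\paragraph*{Step (i): nested storage codes.}
Fix $k_0\ge2$ with $\sum_{k\ge k_0}2(k^6+2)2^{-k}\le1/2$. We define CSS stabilizer groups $S_k\supseteq S_{k-1}\times S_{k-1}$ on $2^k$ qubits. For $k<k_0$, let $S_k$ be trivial. For $k_0\le k<K$, apply Lemma~\ref{lem:gv} to $S_{k-1}\times S_{k-1}$ with $m=k^6+2$ and $d=k^5$, which is allowed because the binomial sum is at most $2^{kd}$. By the choice of $k_0$, at least half of the qubits remain logical. For $k=K$, use $m=2^{K-3}$ and then fix all logical qubits but one. Thus $S_k$ has distance above $k^5$ for $k_0\le k<K$, and $S_K$ encodes one qubit with distance above $\delta2^K$. For a Pauli $P$ on $2^k$ qubits, $|P|$ denotes the least weight in $P+S_k$.

\smallskip
\paragraph*{Step (ii): processors at every scale.}
Fix $s=11$, a CSS \emph{register code} with one logical qubit, length $\nu$, and distance above $12s$, and a power of two $Q\ge8\nu$. A level-0 \emph{cell} is four consecutive qubits, and a level-$(k+1)$ cell is $Q$ consecutive level-$k$ cells. The line consists of two level-$K$ cells and has $8Q^K$ qubits.

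One qubit of each level-0 cell stores a data qubit. The data qubits are grouped dyadically into level-$k$ \emph{blocks} of size $2^k$, so a level-$k$ cell is the home of $(Q/2)^k$ such blocks. A level-$k$ cell also has three \emph{registers} of $2^k$ slots, named client, buffer, and probe. At level 0 they are the other three qubits of the cell. At level $k+1$ each register is split into two halves, and each half is encoded slot by slot in the register code, using $\nu$ of the level-$k$ clients. This takes $6\nu$ clients and leaves room for ancillas and transport. A register with no content is vacant and needs no protection.

\emph{Schedule.} Time at level $k$ is divided into \emph{ticks}. In one tick, each cell idles or takes part in one of the following operations, within the cell or with a neighbor.
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item Prepare all slots of a register in $\ket0$ or $\ket+$, or measure them all in the $Z$ or $X$ basis.
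\item Swap two registers, or apply $\CX_M\colon\ket{x,y}\mapsto\ket{x,y+Mx}$ for a binary matrix $M$.
\item \emph{Load} a stored level-$k$ block into a vacant register of its home, or \emph{unload} it back into storage.
\end{itemize}
Every load is followed at once by a \emph{check}, which measures independent generators of $S_k$ on the block. A check takes six ticks: prepare the probe, apply $\CX_M$, and measure the probe, once for each type of generator. Ticks are grouped into \emph{cycles} of $7+8(Q/2)^k$ ticks. A cycle opens with one layer of the above operations on the clients, which we call \emph{instructions}. Each cell then \emph{refreshes} its stored blocks in turn, by loading each into the buffer, checking it, and unloading it. It idles in place of blocks that are not in storage.

A level-0 tick is a nearest-neighbor circuit of bounded depth, in which loads and unloads are SWAPs. A level-$(k+1)$ tick consists of a fixed number of level-$k$ cycles. Swap instructions can make any two clients of the participating cells adjacent, and can bring a vacant client to any position. Preparations, measurements, and gates are transversal, with $\CX_M$ split into four gates between halves. A load treats the two halves of the block in turn. It loads the half into the client of its level-$k$ home and then runs the encoder of the register code. An unload reverses these steps. Every tick, including an idle one, ends with the routine of Lemma~\ref{lem:shor} on each occupied half-register, in all slots at once.

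The input and output are handled in the same way. The first physical qubit is the client of the first level-0 cell. The level-$(k+1)$ input operation opens with the level-$k$ input operation. It then encodes that client, and another one prepared in $\ket{0\cdots0}$, as the halves of the first level-$(k+1)$ client. Instructions come first in a cycle, so this recursion starts at time zero and puts the input in the first slot of a level-$K$ client. The output operation undoes the encoder of the first half and passes it to the output operation one level down. The circuit stops when level 0 is reached.

At the top, each block of the first level-$K$ cell carries one logical qubit of $S_K$, and we run \emph{logical operations} one at a time. A logical CNOT loads two blocks into the two clients, applies $\CX_I$, and unloads them. A logical measurement loads a block and measures it transversally. A logical preparation runs the encoder of $S_K$ in a client and unloads the result. The input is encoded like a preparation, and the output is loaded and passed through the inverse encoder. Gates $\CX_M$ with one nonzero entry generate all CNOT circuits on the two clients, so a logical operation takes $O(4^K)$ cycles.

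\emph{Bad locations.} A level-$k$ location is one operation, or one idle cell, in one level-$k$ tick. Its predecessors are the at most two locations of the previous tick that share a cell with it. Each level-$k$ location lies in exactly one location of level $k+1$. For a sufficiently large constant $a$, a level-0 location contains at most $a$ physical locations, and a level-$(k+1)$ location contains at most $a^{k+1}$ of level $k$. A level-0 location is \emph{bad} if it contains a fault. A level-$(k+1)$ location is \emph{overloaded} if it contains more than $s$ bad level-$k$ locations, and \emph{bad} if it or a predecessor is overloaded.

\begin{lemma}[Bad locations are rare]
\label{lem:bad}
The bad level-$k$ locations are local stochastic with strength $\eta_k\le(2a^3\eta)^{4^k}\le\eta^{4^k/2}$.
\end{lemma}
\begin{proof}
We may take $\eta_0=a\eta$. Distinct level-$(k+1)$ locations are disjoint, so any $j$ of them are all overloaded with probability at most $(a^{k+1}\eta_k)^{12j}$. Given $j$ bad locations, choose an overloaded witness for each. There are at most $3^j$ choices, and one witness serves at most three locations. Thus we may take $\eta_{k+1}=3(a^{k+1}\eta_k)^4$. Iterating gives
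\[
\eta_k^{4^{-k}}\le a\eta\prod_{j\ge0}3^{4^{-j-1}}a^{(j+1)4^{-j}}=3^{1/3}a^{25/9}\eta\le2a^3\eta .\qedhere
\]
\end{proof}

\emph{Boxes.} A level-$k$ \emph{box} is a level-$k$ block together with the time between two consecutive checks of level at least $k$ that cover it. For this definition, a level-$K$ box also opens when the encoder of $S_K$ finishes, and closes when the block is measured or output. A box of level $k\ge1$ is tiled by boxes of level $k-1$, its \emph{children}. To a level-$k$ box $v$ we assign the set $\mathcal X(v)$ of level-$k$ locations in
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item the refreshes whose checks open or close $v$;
\item for $k<K$, the level-$(k+1)$ loads and unloads of the parent block that overlap $v$ in time, and their predecessors;
\item for $k=K$, the logical operations on the block that overlap $v$ in time;
\item for $k=0$, the home cell, while the qubit is stored during $v$.
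\end{itemize}
The box is \emph{exposed} if $\mathcal X(v)$ contains a bad location.

A stored block is checked in every cycle, and its halves are checked only while it is stored or being loaded or unloaded. Each box therefore has $O[(Q/2)^k]$ children. A box overlaps a bounded number of the refreshes and operations in the list, and each of these overlaps a bounded number of boxes of the blocks it handles. After enlarging $a$, we have
\begin{equation}
\#\{\text{children of }v\}\le a^{k+1},\qquad|\mathcal X(v)|\le a^{k+1},\qquad\#\{v:\text{a given location lies in }\mathcal X(v)\}\le a.
\label{eq:counts}
\end{equation}
Call the \emph{ends clean} if, for every $k<K$, no bad level-$k$ location lies in the level-$(k+1)$ input location, the output location, or the predecessor of the latter. By Lemma~\ref{lem:bad}, this fails with probability at most $\sum_k3a^{k+1}\eta_k=O(\eta)$.

\begin{lemma}[Level reduction]
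\label{lem:reduce}
If the ends are clean, the circuit acts on the data as the scheduled exact checks and exact logical operations, interspersed with Pauli errors that we call hits. A level-$k$ hit acts on a level-$k$ block during an exposed level-$k$ box of that block. A logical CNOT takes effect at the opening of the two boxes that follow its checks.
\end{lemma}
\begin{proof}
We show by induction that the circuit acts as the level-$k$ schedule on unencoded level-$k$ registers, with Pauli faults only at bad level-$k$ locations, and with exact checks and hits at lower levels. For $k=0$ this is immediate, faults on stored qubits being level-0 hits.

Assume the statement for $k$. Faults during a level-$k$ check propagate to Paulis on the block and flips of the outcomes. The generators are independent, so any pattern of flips is reproduced by one Pauli applied both before and after an exact check. A faulty load, check, or unload is thus an exact one with hits in the adjoining boxes, which are exposed. Refreshes do not involve the clients. A bad level-$k$ location therefore acts on the instructions as one fault on at most two clients.

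Now follow the level-$(k+1)$ locations in time order. Each occupied half-register always holds an encoded state with a Pauli error. If a location is not overloaded, Lemma~\ref{lem:shor} leaves a logical Pauli and a residual error. Each fault touches at most two clients, so the residual errors of all its slots and half-registers lie in one set of at most $2s$ code positions. After an overloaded location we regard the entire error as residual.

In a location that is not bad, the two predecessors contribute at most $4s$ positions and the location itself at most $2s$. Transversal gates do not enlarge this set, and $6s$ is below half the distance. Hence no logical error arises, and minimum-weight decoding of a transversal measurement gives the right result. In a preparation, the unconstrained part of $\Lambda$ acts trivially on the prepared state. In a bad location, a logical Pauli or a flipped outcome is an allowed fault at level $k+1$.

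The only exceptions are half-registers that pass through the encoder or its inverse. In a load, the half can acquire a logical Pauli only if the location contains a bad level-$k$ location. In an unload, it can acquire a Pauli only if the location or its predecessor contains one. Both are level-$k$ hits in exposed boxes. The input and output operations incur no such error when the ends are clean. This completes the induction.

At level $K$, propagate the faults of a logical CNOT past the gate, those of a preparation past the encoder, and those of a measurement or the output back to its check. They become hits in boxes that overlap the operation and are therefore exposed.
\end{proof}

\smallskip
\paragraph*{Step (iii): a decoder that barely amplifies.}
For a level-$k$ box $v$, let $E(v)$ be the sum of all hits of all levels, restricted to its block and its time interval. The data differ from code states of $S_K$ only by Paulis, so checks do not disturb them. Because the groups are nested, the checks that bound $v$ reveal the $S_k$ syndrome of $E(v)$, once known corrections are subtracted. With $u$ running over the children of $v$, define
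\begin{equation}
e(v)=E(v)+\sum_u\hat E(u),\qquad\hat E(v)=\sum_u\hat E(u)+\gamma(v),\qquad R(v)=e(v)+\gamma(v).
\end{equation}
Here $\hat E$ is the decoder's estimate and $R$ is the error that it misses. The syndrome of $e(v)$ is known, and $\gamma(v)$ is chosen from it. For $k<k_0$, take $\gamma=0$. For $k_0\le k<K$, take a Pauli of weight at most $k^3$ with that syndrome if one exists, and zero otherwise. For $k=K$, take one of minimum weight and apply the correction $\hat E(v)$. This returns the block to the code space with logical error $R(v)$. A level-$K$ box closed by a measurement or the output contains only level-$K$ hits and is not decoded.

The children tile $v$, so $e(v)=\sum_uR(u)$ for $k\ge1$. Nesting then gives $|e(v)|\le\sum_u|R(u)|$. For $k_0\le k<K$ we have
\begin{equation}
|R(v)|=0\ \text{ if }|e(v)|\le k^3,\qquad|R(v)|\le\frac{|e(v)|}{1-k^{-2}}\ \text{ always}.
\label{eq:lipschitz}
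\end{equation}
In the first case, $e+\gamma$ has trivial syndrome and $|e+\gamma|\le2k^3\le k^5$, so it lies in $S_k$. Otherwise either $\gamma=0$, or $e+\gamma$ is a nontrivial logical operator. The latter forces $|e|>k^5-k^3$, and hence $|R|\le|e|+k^3\le|e|/(1-k^{-2})$.

\begin{lemma}[Top boxes rarely fail]
\label{lem:top}
The fault pattern determines a set of failed level-$K$ boxes that is local stochastic with strength $\eta^{c_12^K}$, for a constant $c_1>0$. If the ends are clean, every other level-$K$ box is unexposed and leaves no logical error.
\end{lemma}
\begin{proof}
Let $x_v$ be the indicator that $v$ is exposed, and put $\theta=\ln(1/\eta)/(16a)$, which we may assume large. Take any set $V$ of boxes, with $j_k$ of them at level $k$. By Eq.~\eqref{eq:counts} and Lemma~\ref{lem:bad}, those at level $k$ are all exposed with probability at most $(a^{k+1}\eta_k^{1/a})^{j_k}$. Different levels are correlated. However, the joint probability is at most each of these bounds, and so at most their product with exponents $2^{-k-1}$, which sum to less than one. Therefore
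\begin{equation}
\mathbb E\prod_{v\in V}x_v\le\prod_k\big(a\,\eta^{2^k/(4a)}\big)^{j_k}\le\prod_k\big(e^{-2\theta2^k}\big)^{j_k}.
\label{eq:joint}
\end{equation}

Define polynomials in these indicators by
\begin{equation}
\Psi_v=\prod_u\Phi_u+e^{\theta2^k}x_v,\qquad
\Phi_v=\begin{cases}\Psi_v,&k<k_0,\\1+e^{-\theta k/4}\Psi_v,&k_0\le k<K,\end{cases}
\end{equation}
where the empty product at level 0 is one. Distinct children have disjoint sets of descendants, so these polynomials are multilinear. Their coefficients are nonnegative. Set $\theta_k=\theta$ for $k<k_0$ and $\theta_k=(1-k^{-2})^2\theta_{k-1}$ for $k\ge k_0$. Since $\prod_{k\ge2}(1-k^{-2})=1/2$, we have $\theta_k\ge\theta/4$.

Suppose that the ends are clean and that no box strictly containing $v$ is exposed. We claim that
\begin{equation}
e^{\theta_{k-1}|e(v)|}\le\Psi_v,\qquad\text{and for }k<K,\quad e^{\theta_k|R(v)|}\le\Phi_v.
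\label{eq:moment}
\end{equation}
If $v$ is exposed, the first bound follows from $|e(v)|\le2^k$. If it is not exposed and $k=0$, no hit acts in $v$. If it is not exposed and $k\ge1$, its children satisfy the hypothesis, and the first bound follows by induction from $|e(v)|\le\sum_u|R(u)|$. The second bound equals the first for $k<k_0$. For $k\ge k_0$ it is trivial when $|e(v)|\le k^3$. Otherwise Eq.~\eqref{eq:lipschitz} gives
\[
\theta_k|R(v)|\le(1-k^{-2})\theta_{k-1}|e(v)|\le\theta_{k-1}|e(v)|-\theta k/4,
\]
which proves the claim.

Now substitute $e^{-2\theta2^j}$ for every level-$j$ indicator. Let $\psi_k$ and $\phi_k$ be the largest resulting values of $\Psi_v$ and $\Phi_v$ at level $k$. Then $\psi_0\le1+e^{-\theta}$ and $\psi_k\le\phi_{k-1}^{a^{k+1}}+e^{-\theta}$. For the finitely many $k\le k_0$, these bounds tend to one as $\theta\to\infty$. For $k>k_0$, the assumption $\psi_{k-1}\le2$ gives
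\[
\psi_k\le\exp\big[2a^{k+1}e^{-\theta(k-1)/4}\big]+e^{-\theta}\le2
\]
once $\theta$ exceeds a constant independent of $k$. Hence $\psi_K\le2$.

Say that a level-$K$ box \emph{fails} if $\Psi_v\ge e^{\theta\delta2^K/8}$. An exposed box fails by the definition of $\Psi_v$. In a box that does not fail, Eq.~\eqref{eq:moment} gives $|e(v)|<\delta2^K/2$, so minimum-weight decoding succeeds. For any set $V$ of level-$K$ boxes, the product $\prod_{v\in V}\Psi_v$ is again multilinear. Equation~\eqref{eq:joint} bounds its mean by $2^{|V|}$, and Markov's inequality gives
\[
\Prb[\text{all }v\in V\text{ fail}]\le\big(2e^{-\theta\delta2^K/8}\big)^{|V|}\le\eta^{c_12^K|V|},\qquad c_1=\frac{\delta}{256a}.\qedhere
\]
\end{proof}

\smallskip
\paragraph*{Step (iv): two codes of linear distance.}
By Lemmas~\ref{lem:reduce} and~\ref{lem:top}, the logical operations are exact apart from at most one single-qubit Pauli fault for each failed box. Let $\nu'=\lfloor((Q/2)^K-1)/2\rfloor$, and choose an outer CSS code of length $\nu'$ and distance above $\delta\nu'$. The code and the ancillas of Lemma~\ref{lem:shor} fit in the $(Q/2)^K$ available blocks. The program encodes the input in the outer code, runs the correction routine $J\ge1$ times with $s'=\lfloor\delta\nu'/8\rfloor$, undoes the encoder, and returns the output.

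Assign each level-$K$ box to the stage in which it closes. Every stage has $\mathrm{poly}(\nu')$ logical operations, and hence at most $G^K$ boxes for a constant $G$. Suppose that the ends are clean, that each routine has at most $s'$ failed boxes, and that no box fails in the encoder, the last routine, or the inverse encoder. Each routine then receives at most $2s'$ errors. Since $4s'$ is below half the distance, it introduces no logical error. The last routine leaves no residual error, so the output is exact.

The probability that one of these conditions fails is at most
\begin{equation}
O(\eta)+3G^K\eta^{c_12^K}+J\big(G^K\eta^{c_12^K}\big)^{s'+1}\le O(\eta)+J\eta^{c_2Q^K}
\label{eq:final}
\end{equation}
for a constant $c_2>0$. Here we used $G^K\le\eta^{-c_12^K/2}$ and $c_12^K\ge2$ for $K\ge K_0$, together with $2^K(s'+1)\ge\delta Q^K/32$.

It remains to fit given values of $n$ and $T$. A level-$K$ tick takes $\exp[O(K^2)]$ physical layers, so the circuit with $J=1$ has depth $T_K=\exp[O(K^2)]$. Raising $J$ by one at most doubles the depth. Any $T\ge T_K$ can thus be reached by choosing $J\le T$ and inserting at most one idle layer after each layer. Merging the new locations with the preceding ones at most triples $\eta$, which changes only the constants in Eq.~\eqref{eq:final}.

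Take the largest $K\ge K_0$ with $8Q^K\le n$ and $T_K\le T$. If $8Q^{K+1}>n$, Eq.~\eqref{eq:final} gives Eq.~\eqref{eq:line}. Otherwise $T<T_{K+1}=\exp[O(K^2)]$, and the last term of Eq.~\eqref{eq:final} is at most $\eta$. If no $K$ qualifies, then $n$ or $T$ is bounded by a constant, and we leave the input idle. Its failure probability is at most $T\eta$, which satisfies Eq.~\eqref{eq:line} for small $c$ and large $C$. This proves Theorem~\ref{thm:line}.

\clearpage
\begin{center}
\textbf{\large Supplemental Material for\\
Parallel routes attain the readout limit on long-range entanglement}
\end{center}
\setcounter{equation}{0}
\setcounter{section}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S.\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}

Section~\ref{sm:tools} proves the two lemmas quoted in the End Matter. Section~\ref{sm:upper} gives the upper bounds of Theorem~\ref{thm:reach}. Section~\ref{sm:planar} turns the memory into a planar circuit and derives the lower bounds and both corollaries.

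\section{Codes and correction routines}
\label{sm:tools}

\begin{proof}[Proof of Lemma~\ref{lem:gv}]
Choose a uniformly random basis $\bar X_i$ of the logical $X$ operators of $S$. The dual basis $\bar Z_i$ is then also uniformly random. Add the commuting generators $\bar Z_1,\ldots,\bar Z_m$ and $\bar X_{m+1},\ldots,\bar X_{2m}$. An $X$-type operator that commutes with $S$ but lies outside it has a uniformly random nonzero coordinate vector in this basis. It commutes with the new generators with probability at most $2^{-m}$, and the same holds for $Z$-type operators. By the union bound, some basis detects all such operators of weight at most $d$. For a CSS code it suffices to test the two types separately.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shor}]
We use the following repetition rule. Measure a list of checks in $s+1$ groups of $s+1$ rounds. Take the first group whose rounds all report the same syndrome, and apply a minimum-weight correction for it, separately for $X$ and $Z$. Do nothing if there is no such group. With at most $s$ faults, some group is fault free, so a group is chosen. The chosen group contains a fault-free round, so its syndrome is that of the error present during this round. The correction turns that error into a logical Pauli or a stabilizer, and only later errors remain.

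To measure an $X$-type check of weight $m$, prepare $m$ ancillas in $\ket+$. Apply the repetition rule to their checks $Z_iZ_{i+1}$, each measured with one further ancilla as the target of two CNOTs. The product state is a superposition of cat states with $X$ errors. We may replace it by the corresponding mixture, because these checks are about to be measured and Pauli faults only permute their joint eigenspaces. The operator $X^{\otimes m}$ fixes the cat state. The result is therefore a cat state whose $X$ errors lie on qubits touched directly by faults. Apply a CNOT from each cat qubit to the corresponding code qubit, measure the cat qubits in $X$, and report the parity. Errors of type $Z$ on the cat only flip this report, and an $X$ error reaches one code qubit. Checks of type $Z$ are measured with the two bases exchanged.

This measurement is exact without faults. With any faults, it is an exact measurement with Pauli errors and a possibly flipped report. It does not spread existing errors among the code qubits. When there are at most $s$ faults, each adds errors on at most two code positions, determined by its location. Now apply the repetition rule to the generators of the code. The error in the selected fault-free round differs from $E$ on at most $2f$ positions. If its $X$ part has weight below $d/2$, the correction removes that part up to a stabilizer, and likewise for $Z$. Later errors form $E'$. Finally, $\ket0^{\otimes\nu}$ is a superposition of the encoded $\ket0$ with $Z$ errors, and it may be replaced by a mixture as above. The case $\ket+^{\otimes\nu}$ is symmetric.
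\end{proof}

\section{Upper bounds on the reach}
\label{sm:upper}

We use two results of Ref.~\cite{CaoLin}. Consider $M$ cuts that separate $A$ from $B$. The neighborhood of a cut is the set of sites within graph distance $D$ of an end of a crossing edge. Suppose that these neighborhoods are disjoint, contain neither endpoint, avoid the ball of radius $2D$ around $A$, and supply at most $\mu$ reports each. Let that ball supply at most $\mu_0$ reports. Theorem~2 of that work makes the endpoints separable in every record if
\begin{equation}
Me^{-\lambda_p\mu}\ge\lambda_p\mu_0+\ln3.
\label{eq:cl1}
\end{equation}
The second-moment bound in its Sec.~S2 shows that the parity task with error $\eps$ requires
\begin{equation}
M(1-2\eps)^2\le e^{2\kappa_p\mu}-1.
\label{eq:cl2}
\end{equation}

Let $L\ge16(D+1)$. Take any integer labeling $g$ with $g(A)=0$ and $g(B)=L$ that changes by at most one along an edge. Cut between labels $j$ and $j+1$ for $j=3D+1+i(2D+2)\le L-D-2$, with $i=0,1,\ldots$. The neighborhood of such a cut has labels in $[j-D,j+D+1]$. These cuts therefore meet the conditions, and there are at least $L/[4(D+1)]$ of them.

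If $g$ is the labeling that defines the $r$ lanes, each neighborhood has at most $2r(2D+1)^2\le18rD^2$ sites. If $g$ is the graph distance from $A$, all neighborhoods lie among the at most $3Lw$ sites within distance $L$ of $A$. At least half of them then have at most $24(D+1)w\le48Dw$ sites. A site supplies at most $bD$ reports, so the better of the two choices gives
\begin{equation}
M\ge\frac{L}{8(D+1)},\qquad\mu=48bD^2\min\{w,rD\},\qquad\mu_0=bD(4D+1)^2.
\end{equation}
Equations~\eqref{eq:cl1} and~\eqref{eq:cl2} yield
\begin{equation}
\ln L_{\rm ent}\le\lambda_p\mu+O_{p,b}(\ln D),\qquad\ln L_\eps\le2\kappa_p\mu+O_\eps(\ln D)
\end{equation}
for $D\ge2$. Since $\mu\ge D^2$, the logarithmic terms are absorbed for $D\ge D_0$, uniformly in $r$ and $w$.

\section{From the line to the plane}
\label{sm:planar}

\subsection{The tiled circuit}
The exchange of space and time follows Refs.~\cite{Perseguers2008,Harley2026}, and the copying of outcomes follows Ref.~\cite{CaoLin}. Fix integers $n\ge1$, $1\le H\le\ell$, and $L\ge2\ell-1$. Take columns $0,\ldots,L$ and rows $0,\ldots,nH-1$. Keep all vertical edges, and the horizontal edges in rows $0,H,\ldots,(n-1)H$. With $A=(0,0)$ and $B=(L,0)$, the column number shows that this layout has $n$ lanes. Divide the columns into $T=\lfloor(L+1)/(2\ell)\rfloor$ intervals, each of between $2\ell$ and $4\ell-1$ columns. Tile $(i,\tau)$ consists of interval $\tau$ in lane $i$ and the $H-1$ rows above it. The left and right ends of its lane segment are its \emph{entry} and \emph{exit}.

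Take the circuit of Theorem~\ref{thm:line} for these $n$ and $T$. Start with one qubit in $\ket0$ at each site, and perform the following steps in all tiles at once.
\begin{enumerate}[itemsep=1pt,topsep=2pt]
\item Prepare a Bell pair between entry and exit, and apply to the exit the gate that acts on qubit $i$ in layer $\tau$. Two-qubit gates are routed along vertical edges. If the operation is a measure-and-reset, leave entry and exit in $\ket0$. For $\tau=1$, omit the Bell pair in all lanes but the lowest.
\item Rotate the Bell basis of each exit and the next entry in its lane into the computational basis.
\item Copy each rotated qubit with CNOTs onto the $\ell\times H$ sites at its end of its tile. Read every copy $\ell$ times, which gives $m=H\ell^2$ reports of each outcome bit.
\end{enumerate}

The joins act on disjoint qubits, so we may analyze them from left to right. A Bell measurement with outcome $(x,z)$ transfers the incoming qubit through the next Bell pair with the Pauli $X^xZ^z$, after which the gate of that tile acts. If the entry is $\ket0$ instead, then $x$ is the outcome of a $Z$ measurement on the incoming qubit, $z$ is a fair coin, and the exit supplies the reset qubit. The tiles thus run the line circuit on one half of a Bell pair. The other half stays at $A$, and the output appears at $B$.

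We enter the decoded bits into the Pauli frame, or use them as measurement outcomes. A wrong bit is then a Pauli fault just before the following location. A location receives at most four bits. If the bits are wrong independently with probability $q$, whatever their true values, the line circuit has local stochastic noise of strength $4q$. For $4q\le\eta_*$, the corrected pair is exactly $\Phi^+$ except with probability at most
\begin{equation}
4Cq+T(4q)^{cn}.
\label{eq:pair}
\end{equation}

For the parity task, apply a CNOT from each target qubit to its half of the pair, read both halves $\ell$ times, and return the sum modulo two of the two majorities. With a perfect pair and correct majorities this is the ideal instrument~\cite{CaoLin}. The error is therefore at most Eq.~\eqref{eq:pair} plus $2e^{-\kappa_p\ell}$. The three steps take at most $6\ell$, $2$, and $3\ell$ layers. The correction and the parity readout add $\ell+2$, for a total of at most $15\ell$.

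\subsection{Lower bounds on the reach}
Choose $\ell=\lfloor D/15\rfloor$, $H=\min\{w,\ell\}$, and $n=\min\{r,\lfloor w/H\rfloor\}$. The layout has width at most $w$ and at most $r$ lanes, and $nH\ge\min\{w,rD\}/30$ for $D\ge30$. Majority voting, with ties broken by a fair coin, has error $q\le e^{-\kappa_pm}$ by the Chernoff bound. Take $D_0$ so large that, for $D\ge D_0$,
\begin{equation}
4q\le e^{-\kappa_pm/2}\le\eta_*,\qquad4Cq+2e^{-\kappa_p\ell}\le\eps/2.
\end{equation}
Since $m\ge\ell^2$, this choice is independent of $r$ and $w$. The parity task then has error at most $\eps$ for every length with
\begin{equation}
2\ell-1\le L\le\frac\eps2\exp\!\big(c\kappa_p\,nH\ell^2/2\big).
\label{eq:lengths}
\end{equation}
After increasing $D_0$, this gives $\ln L_\eps=\Omega(\kappa_pD^2\min\{w,rD\})$.

For the entangling reach, keep the pair and accept a run only if all $m$ reports of every bit agree. The acceptance probability of a bit does not depend on its true value. Conditioned on acceptance, the bits are therefore wrong independently with probability $q=p^m/[p^m+(1-p)^m]\le e^{-\lambda_pm}$. By Eq.~\eqref{eq:pair}, the accepted pair has Bell fidelity above $1/2$ for $L\le\frac14\exp(c\lambda_pnH\ell^2/2)$. At least one accepted record then leaves it entangled. Together with Sec.~\ref{sm:upper}, this proves Theorem~\ref{thm:reach}.

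\subsection{Rectangles and noisy gates}
The full rectangle has $w$ lanes and contains the layout above for $r=w$. Equation~\eqref{eq:lengths} shows that depth $O_{p,\eps}(1+\sqrt{(\ln L)/w})$ suffices when $L\ge2\ell-1$. For smaller $L$, distribute a Bell pair directly by SWAPs in $O(\ell)$ layers. Conversely, Theorem~\ref{thm:reach} with $r=w$ shows that depth $D$ requires $\ln L=O_b(\kappa_pw\max\{D,D_0\}^2)$. This proves Corollary~\ref{cor:strip}.

For Corollary~\ref{cor:noisy}, take $\ell=H=1$ and $n=w$. The circuit has constant depth and one readout round. Assign each planar location in step~1 to the line location that its tile implements. Assign the rotation and readout of a join to the line location that follows it. Assign the remaining locations at $A$ and $B$ to the first and last locations of the lowest lane.

A Pauli error on an entry acts before the simulated operation, and one on an exit acts after it. A fault in a join changes its outcome, which again acts as a Pauli before the operation. Each line location is assigned a bounded number of planar locations, and these sets are disjoint. Planar noise of strength $\eta$ thus induces local stochastic noise of strength $O(\eta)\le\eta^{1/2}$ on the line. Theorem~\ref{thm:line} with $T\le L$ bounds the infidelity by $O(\eta)+L\eta^{cw/2}$.

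\end{document}
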